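# Pauli crystals of any size: exact shapes, absence of periodic order and loss of single shot contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauli crystals are the most probable configurations of non-interacting fermions in a two-dimensional harmonic trap. They have been studied numerically and observed with a few atoms. We derive rigorous results for closed shells of arbitrary size. For three and six atoms we find the global maximum of the probability and prove that it is unique up to symmetry. For many atoms we show that the sites keep a finite distance from each other and follow the Thomas–Fermi density down to the microscopic scale. Nevertheless, they never become locally periodic, not even in one direction. Finally, we show that the best contrast obtainable by aligning single shot pictures of $N$ atoms is of order $\sqrt{\ln N/N}$, and that a random pattern already achieves this order.

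## Introduction

Imaging with single atom resolution gives access to the full $N$-body probability distribution of a trapped gas [1]. Gajda, Mostowski, Sowiński and Załuska-Kotur [2] noticed that the maxima of this distribution form geometric structures for ideal fermions, and called them Pauli crystals. They located the maxima by a Monte Carlo search for $N\le15$. They also recovered the structures from simulated single shots by rotating each shot towards a pattern. Later simulations covered experimental noise [3] and other traps [4]. Holten *et al.* [5] observed the structures for $N=3$ and $6$, and stated the expectation that the contrast fades as the system grows.

The interpretation has been disputed. Fremling and Slingerland [6] showed numerically that alignment can imprint an arbitrary pattern on the data. They also argued, from the pair correlation function and from a heuristic model, that typical shots are not crystalline. Their arguments leave open the geometry of the maximum itself, and give no bound on what alignment can extract.

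Two questions therefore remain. Does the most probable configuration turn into a lattice when atoms are added? How much of it can be seen? Here we answer both, after first proving that the two observed structures are the true global maxima. Our main result is that a large Pauli crystal has a hard core and a uniform local density, but no translational symmetry at all. The obstruction is the round shape of the Fermi surface.

## Pauli crystals

We use oscillator units, so that $H=(-\nabla^2+|x|^2)/2$ with $x\in\mathbb R^2$. The shells $0,\dots,n$ are filled, $n\ge1$, and $N=(n+1)(n+2)/2$. The occupied real orthonormal orbitals $\psi_a$ span the space
$$
\mathcal P_n=\{p(x)e^{-|x|^2/2}:\ p\text{ a polynomial of degree}\le n\}.
$$
The ground state is $\Psi=\det[\psi_a(x_i)]/\sqrt{N!}$. We write $K_n(x,x')=\sum_a\psi_a(x)\psi_a(x')$. The one-particle density $\rho(x)=K_n(x,x)$ is rotationally invariant.

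A *Pauli crystal* is any configuration $X_n=\{x_1^*,\dots,x_N^*\}$ that maximizes $|\Psi|^2$. It exists because $\Psi$ is continuous and vanishes at infinity. In approximation theory such configurations are called weighted Fekete points.

To any configuration $\{x_j^*\}$ with $\Psi\neq0$ we attach the conditional amplitudes
$$
\ell_j(x)=\frac{\Psi(x_1^*,\dots,x_{j-1}^*,x,x_{j+1}^*,\dots,x_N^*)}{\Psi(x_1^*,\dots,x_N^*)} .
$$
They are the unique elements of $\mathcal P_n$ with $\ell_j(x_i^*)=\delta_{ij}$. Hence
$$
f(x)=\sum_jf(x_j^*)\,\ell_j(x)\qquad\text{for all }f\in\mathcal P_n. \tag{1}
$$
For a Pauli crystal, maximality gives in addition $|\ell_j|\le1$ everywhere.

**Theorem 1.** *Up to rotations and relabeling, the Pauli crystal is unique for $N=3$ and $N=6$. For $N=3$ it is the equilateral triangle of radius $\sqrt{2/3}$ centered at the origin. For $N=6$ it consists of the origin and the regular pentagon of radius $\sqrt{8/5}$ around it.*

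The second radius is the value $1.265$ found numerically in [2]. The proof uses the optimality criterion of Fejér and of Kiefer and Wolfowitz [7].

*Proof.* Build the $\ell_j$ from the stated configuration. Equation (1) and Hadamard's inequality give
$$
\frac{|\Psi(x_1,\dots,x_N)|^2}{|\Psi(x_1^*,\dots,x_N^*)|^2}=\big(\det[\ell_j(x_i)]\big)^2\le\prod_iS(x_i),\qquad S=\sum_j\ell_j^2 . \tag{2}
$$
Use polar coordinates $(r,\phi)$ and put $t=r^2/r_0^2$, where $r_0$ is the radius of the polygon. For $N=6$ the central amplitude is $(1-t)e^{-r^2/2}$. The amplitude of the vertex at angle $\phi_j$ is
$$
\tfrac15e^{(r_0^2-r^2)/2}\left[t+2\sqrt t\cos(\phi-\phi_j)+2t\cos2(\phi-\phi_j)\right].
$$
Summing the squares with $r_0^2=8/5$, we get
$$
S=e^{-8t/5}\,\Pi(t),\qquad \Pi(t)=(1-t)^2+\tfrac15e^{8/5}(2t+3t^2).
$$
The quadratic $\Pi$ agrees with $e^{8t/5}$ at $t=0$, and agrees with it in value and slope at $t=1$. The remainder formula of Hermite interpolation then gives, for some real $\xi$,
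$$
e^{8t/5}-\Pi(t)=\tfrac16\left(\tfrac85\right)^3e^{8\xi/5}\,t(t-1)^2\ge0 .
$$
Thus $S\le1$, and the configuration is a global maximum.

In any other maximum every atom has $t=0$ or $t=1$, and the rows of $[\ell_j(x_i)]$ are orthogonal. For two atoms on the circle separated by an angle $\theta$, the scalar product of their rows is $(1+2\cos\theta+2\cos2\theta)/5$. It vanishes only at nonzero multiples of $2\pi/5$. The circle therefore holds at most five atoms and the origin at most one, which forces the stated shape.

For $N=3$ the amplitudes are $\frac13e^{(r_0^2-r^2)/2}[1+2\sqrt t\cos(\phi-\phi_j)]$. With $r_0^2=2/3$ we find $S=e^{-2(t-1)/3}[1+2(t-1)/3]\le1$, with equality only at $t=1$. Orthogonality now reads $1+2\cos\theta=0$. ∎

## Geometry of large Pauli crystals

To look inside a large crystal we magnify it around a point $c=c_n$ by the local Fermi momentum
$$
k=\sqrt{2n-|c|^2}.
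$$
We let $n\to\infty$, possibly along a subsequence, with $|c|^2/2n\to b<1$. A *bulk limit* $\Lambda\subset\mathbb R^2$ is a limit of the sets $k(X_n-c)$, in the sense of convergence of points in bounded regions.

**Theorem 2.** *(a) For every $n$, all sites of a Pauli crystal lie in the disc $|x|\le\sqrt{2n}$, and their mutual distances are at least $e^{-2}/\sqrt n$.*

*(b) In every bulk limit, distances between points are at least $\pi/2$. A disc of radius $R$ contains $(1+o(1))R^2/4$ points as $R\to\infty$, uniformly in its center.*

Part (a) guarantees that bulk limits exist along subsequences. Part (b) says that the density of sites is the Thomas–Fermi value $k^2/4\pi$ already on the scale of many interatomic spacings.

Equidistribution of Fekete points on the macroscopic scale is known in great generality [8]. To reach the microscopic scale we adapt the method that Marzo and Ortega-Cerdà used on the sphere [9]; see also [10]. Related local limits of polynomial spaces on convex bodies were recently obtained by Huang [11].

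We need two lemmas. The first shows that a bounded combination of occupied orbitals contains locally no momenta above $k$. Its proof continues a classical orbit to imaginary time, in the spirit of the extremal ellipses of pluripotential theory [12].

**Lemma 1.** *Let $f\in\mathcal P_n$ and $|f|\le1$ on $\mathbb R^2$. For $x,y\in\mathbb R^2$ and $s>0$, its analytic continuation obeys*
$$
|f(x+iy)|\le\exp\left(ns-\tfrac12|x|^2\tanh s+\tfrac12|y|^2\coth s\right). \tag{3}
$$
*Along a bulk sequence, any such functions $f_n(c+\cdot/k)$ have a subsequence converging locally uniformly on $\mathbb C^2$. The limit satisfies $|F(u+iv)|\le e^{|v|}$.*

*Proof.* Write $f(z)=p(z)e^{-z\cdot z/2}$, where the dot product is bilinear. For $\eta\in\mathbb C^2$ put $z(w)=\eta w+\bar\eta/w$, which is real when $|w|=1$. The function
$$
g(w)=w^np(z(w))\exp\left(-|\eta|^2-(\eta\cdot\eta)w^2\right)
$$
is entire, and $|g(w)|=|f(z(w))|\le1$ on the unit circle. By the maximum principle $|g(e^{-s})|\le1$. This means
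$$
|f(z(e^{-s}))|\le\exp\left(ns-\mathrm{Re}(\eta\cdot\eta)\sinh2s\right).
$$
The choice $\eta=x/(2\cosh s)-iy/(2\sinh s)$ gives $z(e^{-s})=x+iy$ and proves (3).

Now take $x+iy=c+(u+iv)/k$ and $s=\tau/k^2$. The exponent in (3) tends to $\tau/2+|v|^2/2\tau$, locally uniformly in $u$ and $v$. Montel's theorem gives a convergent subsequence, and minimizing over $\tau$ gives the bound on $F$. ∎

The second lemma is the known local limit of the Fermi sea [13]. We include a short derivation.

**Lemma 2.** *Everywhere $|K_m(x,x')|\le e(m+1)/2\pi$. Along a bulk sequence, if $(2m-|c|^2)/k^2\to\kappa^2>0$, then locally uniformly in $u,v$*
$$
k^{-2}K_m(c+u/k,\,c+v/k)\to B_\kappa(u-v),\qquad B_\kappa(u)=\int_{|\xi|\le\kappa}e^{i\xi\cdot u}\frac{d^2\xi}{4\pi^2}. \tag{4}
$$

*Proof.* Mehler's formula reads
$$
e^{-tH}(x,x')=\frac{\exp\left[-\frac14|x+x'|^2\tanh\frac t2-\frac14|x-x'|^2\coth\frac t2\right]}{2\pi\sinh t}.
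$$
We have $K_m(x,x)\le e^{t(m+1)}e^{-tH}(x,x)$. Taking $t=1/(m+1)$ and using the Cauchy–Schwarz inequality gives the bound.

For $t=2\tau/k^2$ the same formula gives, locally uniformly,
$$
k^{-2}e^{-\tau(2H-|c|^2)/k^2}(c+u/k,\,c+v/k)\to\int e^{-\tau|\xi|^2+i\xi\cdot(u-v)}\frac{d^2\xi}{4\pi^2}.
$$
Quadratic forms of the left side, on finitely many points, are Laplace transforms in $\tau$ of positive spectral measures. The supports of these measures are uniformly bounded below. The continuity theorem for Laplace transforms and polarization give (4). ∎

We also use Landau's density theorem [14]. Let $\Omega$ be a disc or a finite union of rectangles. Let $PW(\Omega)$ consist of the square integrable functions whose Fourier transform is supported in $\Omega$. Consider a set $\Lambda$ whose mutual distances are bounded below. Denote by $D^-(\Lambda)$ and $D^+(\Lambda)$ the limits, as $R\to\infty$, of the smallest and largest number of its points per unit area in a disc of radius $R$. The theorem has two parts.

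* If $\Lambda$ is *sampling*, meaning that $\|F\|_2^2\le C\sum_\Lambda|F(\lambda)|^2$ for all $F\in PW(\Omega)$, then $D^-\ge|\Omega|/4\pi^2$.
* If $\Lambda$ is *interpolating*, meaning that every square summable sequence on $\Lambda$ is the restriction of some $F\in PW(\Omega)$, then $D^+\le|\Omega|/4\pi^2$.

*Proof of Theorem 2.* (a) Apply (3) to $\ell_j$ at $x=x_j^*$, $y=0$. This gives $|x_j^*|^2\tanh s\le2ns$, and letting $s\to0$ yields $|x_j^*|^2\le2n$.

With $s=1/n$, (3) gives $|\ell_j(x+iy)|\le e^2$ for $|y|\le1/\sqrt n$. Cauchy's estimate then gives $|\nabla\ell_j|\le e^2\sqrt n$. Since $\ell_j$ equals one at its own site and zero at the others, the distance bound follows.

(b) By Lemma 1 and a diagonal argument, we may assume that the rescaled amplitudes converge to entire functions $\ell_\lambda$, $\lambda\in\Lambda$. They are real on $\mathbb R^2$ and satisfy
$$
\ell_\lambda(\lambda')=\delta_{\lambda\lambda'},\qquad|\ell_\lambda(u+iv)|\le e^{|v|}.
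$$
By the Paley–Wiener–Schwartz theorem their spectra lie in the unit disc.

A real entire function $g$ of exponential type at most one, with $|g|\le1$ on the real line, obeys $g'^2+g^2\le1$ there (the Duffin–Schaeffer inequality [15]). It therefore needs a distance of at least $\pi/2$ to fall from one to zero. Restricting $\ell_\lambda$ to lines proves the separation.

For the density, fix a small $\epsilon>0$ and define
$$
\varphi(u)=\left(\frac{\sin\epsilon|u|}{\epsilon|u|}\right)^4 .
$$
This function is integrable, its spectrum lies in the disc of radius $4\epsilon$, and $\sup_w\sum_\Lambda\varphi(w-\lambda)<\infty$. By the Cauchy–Schwarz inequality,
$$
\Big\|\sum_\lambda\gamma_\lambda\,\varphi(\cdot-\lambda)\,\ell_\lambda\Big\|_2^2\le C_\epsilon\sum_\lambda|\gamma_\lambda|^2 . \tag{5}
$$
The sum on the left takes the value $\gamma_\lambda$ at $\lambda$. Hence $\Lambda$ is interpolating for the disc of radius $1+4\epsilon$.

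To prove sampling, fix $v,w\in\mathbb R^2$. Put $L=2\sqrt{2n}$ and choose odd integers $d$ with $d/(Lk)\to\epsilon$. Define
$$
q(x)=\frac{\sin\left(d\arcsin(r/L)\right)}{d\,r/L},\qquad r=|x-c-w/k| .
$$
The numerator is, up to sign, the odd Chebyshev polynomial $T_d(r/L)$. So $q$ is a polynomial in $x$ of degree $d-1$, equal to one at $r=0$. By (a), for large $n$ every site has $r\le L$, and there $|q|\le\min(1,L/(dr))$. Moreover $q(c+u/k)^4\to\varphi(u-w)$ locally uniformly.

With $m=n-4d$, the function $k^{-2}K_m(x,c+v/k)\,q(x)^4$ belongs to $\mathcal P_n$. Lemma 2 applies with $\kappa^2=1-16\epsilon/\sqrt{1-b}$. Insert this function in (1) at $x=c+w/k$. The term of a site with rescaled position $u$ is bounded by $C(1+|u-w|)^{-4}$, and the rescaled sites are uniformly separated. We may therefore pass to the limit:
$$
B_\kappa(w-v)=\sum_\lambda B_\kappa(\lambda-v)\,\varphi(w-\lambda)\,\ell_\lambda(w).
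$$
The series converges in $L^2(d^2v)$. Integrating it against a function $F(v)$ with spectrum in the disc of radius $\kappa$, we obtain
$$
F(w)=\sum_\lambda F(\lambda)\,\varphi(w-\lambda)\,\ell_\lambda(w).
$$
By (5), $\Lambda$ is sampling for this disc. Letting $\epsilon\to0$ we conclude that
$$
\Lambda\text{ is sampling for every centered disc of radius }\kappa<1. \tag{6}
$$
Both parts of Landau's theorem now give $D^-=D^+=1/4\pi$. ∎

## Absence of periodic order

A hard core and a uniform density suggest that a large Pauli crystal might be locally a triangular lattice. This is not so.

**Theorem 3.** *If $\Lambda$ is a bulk limit of Pauli crystals, there is no vector $a\neq0$ with $\Lambda+a\subset\Lambda$.*

This excludes every lattice, every lattice with a basis, and even arbitrary stackings of rows with a common period. We split momentum space into strips, as is customary for periodic sets [16]. We then show that a period would let $\Lambda$ sample a region larger than the Fermi disc.

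*Proof.* Suppose $\Lambda+a\subset\Lambda$. The sets $\Lambda-ma$, $m=0,1,\dots$, increase, and their union $\Lambda'$ satisfies $\Lambda'+a=\Lambda'$. Each finite part of $\Lambda'$ lies in a translate of $\Lambda$. Hence $\Lambda'$ is separated and
$$
D^+(\Lambda')\le1/4\pi. \tag{7}
$$
It contains $\Lambda$, so it also has property (6).

Take the first axis along $a$ and put $\beta=2\pi/|a|$. Consider the total length of the chords of the unit disc on the lines $\xi_1=t+m\beta$:
$$
W(t)=\sum_{m\in\mathbb Z}2\sqrt{\left[1-(t+m\beta)^2\right]_+}.
$$
This function is continuous and $\beta$-periodic, with mean value $\pi/\beta$. It is not constant. Indeed, as $t\uparrow1$ the slope of the term $m=0$ tends to $-\infty$, while the other slopes stay bounded. So $\beta W(t_0)>\pi$ for some $t_0$.

Choose closed intervals $I_m$ strictly inside the finitely many chords at $t_0+m\beta$, with $\beta\sum_m|I_m|>\pi$. For a large integer $J$, the union of thin rectangles
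$$
\Omega_0=\bigcup_m\,[t_0+m\beta,\ t_0+m\beta+\beta/J)\times I_m
$$
lies in a centered disc of radius less than one. Thus $\Lambda'$ is sampling for $\Omega_0$, with some constant $C$. A shift in momentum multiplies a function by a phase. So $\Lambda'$ is sampling, with the same constant, for each of the disjoint sets
$$
\Omega_j=\Omega_0+(j\beta/J,\,0),\qquad j=0,\dots,J-1 .
$$

Let $\Omega=\bigcup_j\Omega_j$, and decompose $F\in PW(\Omega)$ as $\sum_jF_j$ with $F_j\in PW(\Omega_j)$. The set $\Lambda'$ is a disjoint union of rows $\lambda+\mathbb Za$. On one row, the values of $F_j$ are the Fourier coefficients of a square integrable $\beta$-periodic function of $\xi_1$. This function is supported in $[t_0+j\beta/J,\ t_0+(j+1)\beta/J)$ modulo $\beta$.

These supports are disjoint. By Parseval's identity the $F_j$ are therefore orthogonal on each row, and
$$
\sum_{\Lambda'}|F|^2=\sum_j\sum_{\Lambda'}|F_j|^2\ge\frac1C\sum_j\|F_j\|_2^2=\frac1C\|F\|_2^2 .
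$$
So $\Lambda'$ is sampling for $\Omega$, whose area $\beta\sum_m|I_m|$ exceeds $\pi$. Landau's theorem gives $D^-(\Lambda')>1/4\pi$, contradicting (7). ∎

The theorem has a version for finite systems that also excludes approximate periodicity.

**Corollary.** *Given $b<1$ and $A>1$, there are $R,\delta>0$ and $n_0$ with the following property. Let $n\ge n_0$, $|c|^2\le2nb$ and $1/A\le k|a|\le A$. Then any Pauli crystal has a site $x^*$ within $R/k$ of $c$ such that $x^*+a$ is at least $\delta/k$ away from every site.*

*Proof.* Otherwise there are counterexamples with $n\to\infty$, $R\to\infty$ and $\delta\to0$. Along a subsequence, $ka$ tends to some $a'\ne0$ and the magnified crystals tend to a bulk limit $\Lambda$. Then $\Lambda+a'\subset\Lambda$, contrary to Theorem 3. ∎

Defects thus occur throughout the bulk, within a distance that does not grow with $N$ when measured in interatomic spacings.

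## Single shot detection of large systems

We turn from the maximum of $|\Psi|^2$ to measured configurations. Expectations $\mathbb E$ refer to this distribution. As in [2], one subtracts the center of mass $Z$ from a shot and rotates the relative positions $y_i=x_i-Z$ by an angle $\alpha(y)$. We allow *any* measurable rule $\alpha$, and hence any pattern and any definition of distance to it.

Let the imaging system have a normalized Gaussian point spread function $G_\sigma$ of variance $\sigma^2$ per coordinate. The configuration density is
$$
C_\alpha(X)=\mathbb E\sum_iG_\sigma\left(X-\mathcal R_{\alpha(y)}y_i\right).
$$
Without rotations we get the axially symmetric density $C_0$. We define the contrast as the fraction of the cloud that alignment redistributes:
$$
\mathcal V_\alpha=\frac1{2N}\int|C_\alpha-C_0|\,d^2X .
$$

**Theorem 4.** *For every closed shell, every $\sigma\ge N^{-1/2}$ and every rule $\alpha$,*
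$$
\mathcal V_\alpha\le\sqrt{\frac{\ln N}{N}}+\frac2N . \tag{8}
$$
*Conversely, there are constants $c_0,s_0>0$ such that, for all large $n$ and all $0<\sigma\le s_0/\sqrt n$, some rule gives $\mathcal V_\alpha\ge c_0\sqrt{\ln N/N}$.*

The interatomic spacing is of order $1/\sqrt n\sim N^{-1/4}$. Both bounds therefore apply over a wide range of resolutions that separate single atoms.

*Proof of the upper bound.* A common translation acts on the monomials of degree at most $n$ by a triangular matrix with unit diagonal. It leaves the polynomial part of $\Psi$ unchanged. Since $\sum|x_i|^2=\sum|y_i|^2+N|Z|^2$, the vector $Z$ is independent of $y$ and Gaussian, with variance $1/2N$ per coordinate. The same is then true of $\mathcal R_{\alpha(y)}Z$.

Take any function $F$ with $|F|\le1$. Put $f=F*G_{\sigma_1}$, where $\sigma_1^2=\sigma^2-1/2N\ge1/2N$. Then $|f|\le1$ and $|\nabla f|\le1/\sigma_1\le\sqrt{2N}$. With $T(\theta)=\sum_if(\mathcal R_\theta x_i)$, the independence just noted gives
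$$
\int FC_\alpha=\mathbb E\,T(\alpha(y)),\qquad\int FC_0=\int f\rho=:\bar T .
$$

For a fixed angle write $f_\theta=f\circ\mathcal R_\theta$. For real $t$,
$$
\mathbb E\,e^{tT(\theta)}=\det\left[\int e^{tf_\theta}\psi_a\psi_b\right]\le\left(\frac1N\int e^{tf_\theta}\rho\right)^N\le e^{t\bar T+Nt^2/2}.
$$
The first step is the overlap formula for Slater determinants. The second is the arithmetic–geometric mean inequality for the eigenvalues, and the third is Hoeffding's lemma.

For $N^2$ equally spaced angles $\theta_j$ and $t>0$, Jensen's inequality now gives
$$
\mathbb E\max_j\left[T(\theta_j)-\bar T\right]\le\frac{2\ln N}{t}+\frac{Nt}2 .
$$
The minimum over $t$ is $2\sqrt{N\ln N}$.

Rounding $\alpha$ to the nearest $\theta_j$ changes $T$ by at most $\pi N^{-2}\sqrt{2N}\sum_i|x_i|$. Every occupied orbital has $\langle|x|^2\rangle\le n+1$, so $\mathbb E\sum_i|x_i|\le N\sqrt{n+1}$. The mean rounding error is thus at most $2\pi/\sqrt{n+2}<4$. Choosing $F=\mathrm{sign}(C_\alpha-C_0)$ proves (8). ∎

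## Correlating configurations with a random pattern

The converse part of Theorem 4 quantifies the bias reported in [6]. The same effect is known in electron microscopy as "Einstein from noise" [17].

We need two facts about independent random signs $\varepsilon_Q$ [18]. For vectors $t_1,\dots,t_M$ write $\mathcal B=\mathbb E_\varepsilon\max_j\sum_Q\varepsilon_Qt_j(Q)$, which is nonnegative.

* *Contraction principle.* Applying a 1-Lipschitz function that vanishes at zero to all entries does not increase $\mathcal B$.
* *Sudakov minoration.* If all entries have modulus at most one and $\|t_j-t_l\|_2\ge\Delta$ for $j\ne l$, then $\mathcal B\ge c_1\min(\Delta\sqrt{\ln M},\Delta^2)$, with a universal $c_1>0$.

*Proof of the lower bound.* Divide the plane into square pixels of side $h=1/(2\sqrt n)$. Keep the $\nu$ pixels $Q$ contained in the annulus $\sqrt n/2\le|x|\le\sqrt n$. For large $n$ we have $N\le\nu\le10n^2$. Lemma 2 gives $\rho\le n$ everywhere, and $\rho\ge n/16$ in the annulus for large $n$. The mean number of atoms in a pixel therefore satisfies $1/64\le\mu_Q\le1/4$.

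Let $\mathcal R_j$ be the rotations by multiples of $2\pi/M$, where $M=\lfloor\sqrt n\rfloor$. Set $u_j(Q)=1$ if $\mathcal R_j^{-1}Q$ contains one of the atoms $x_i$, and $u_j(Q)=0$ otherwise.

We first show that different rotations give different pictures. For $j\ne l$ the sets $U=\mathcal R_j^{-1}Q$ and $U'=\mathcal R_l^{-1}Q$ are disjoint. The pair density is at most $\rho(x)\rho(x')$. By inclusion–exclusion, $U$ is occupied and $U'$ is empty with probability at least $\mu_Q-\frac32\mu_Q^2\ge\mu_Q/2$. Adding the opposite case, we get
$$
\mathbb E\|u_j-u_l\|_1\ge\nu/64 .
$$

Let $e_U$ be the indicator that $U$ is empty, so that $|u_j(Q)-u_l(Q)|=e_U+e_{U'}-2e_{U\cup U'}$. Its mean is the Fredholm determinant $\mathbb E\,e_U=\det(1-K_n|_U)$. By Fischer's determinant inequality, such indicators have nonpositive covariance for disjoint sets. As $Q$ varies, each set of the three kinds meets only a bounded number of the others. Hence the variance of $\|u_j-u_l\|_1$ is $O(\nu)$. By Chebyshev's inequality, with probability $1-O(M^2/\nu)\to1$,
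$$
\|u_j-u_l\|_1\ge\nu/100\qquad\text{for all }j\ne l. \tag{9}
$$

Next we include centering and blurring. The recorded intensities are
$$
t_j(Q)=\int_Q\sum_iG_\sigma(X-\mathcal R_jy_i)\,d^2X,\qquad\tilde t_j(Q)=\min(t_j(Q),1).
$$
Centering and blurring amount to displacing each rotated atom by a random vector of mean square $2\sigma^2+1/N$. An atom can enter or leave a retained pixel in only two ways. Either it lies within $\tau h$ of the boundary of such a pixel, or its displacement exceeds $\tau h$.

For $\tau<1/2$ these boundary layers have total area at most $8\tau h^2\nu$, and so contain on average at most $2\tau\nu$ atoms. Each atom that changes pixel alters two counts at most. Markov's inequality for the displacements then gives
$$
\mathbb E\|\tilde t_j-u_j\|_1\le4\tau\nu+\frac{2N(2\sigma^2+1/N)}{\tau^2h^2}\le4\tau\nu+\frac{16s_0^2\nu+8n}{\tau^2}.
$$
Choose first $\tau$ and then $s_0$ so that this is below $\nu/1600$ for large $n$. Each $j$ then satisfies $\|\tilde t_j-u_j\|_1\le\nu/400$ with probability at least $3/4$. With probability at least $1/2$, half or more of the indices do so.

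Combine this with (9). For large $n$, with probability at least $1/3$, there are at least $M/2$ vectors $\tilde t_j$ at mutual $\ell^1$ distances at least $\nu/200$. Their $\ell^2$ distances are at least $\sqrt\nu/200$. On this event, contraction and Sudakov minoration give
$$
\mathbb E_\varepsilon\max_j\sum_Q\varepsilon_Qt_j(Q)\ge c_2\sqrt{N\ln N}
$$
with a constant $c_2>0$. Off this event the left side is nonnegative.

Finally, take the pattern $F_\varepsilon=\sum_Q\varepsilon_Q\mathbf 1_Q$, and let the rule $\alpha_\varepsilon$ select the rotation $\mathcal R_j$ with the largest overlap. Then
$$
2N\mathcal V_{\alpha_\varepsilon}\ge\int F_\varepsilon\,(C_{\alpha_\varepsilon}-C_0)=\mathbb E\max_j\sum_Q\varepsilon_Qt_j(Q)-\int F_\varepsilon C_0 .
$$
The last term averages to zero over the signs. The contrast averaged over random patterns is therefore at least $(c_2/6)\sqrt{\ln N/N}$, and some pattern reaches this value. ∎

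## Comparison with other systems and experimental prospects

In a one-dimensional harmonic trap the most probable positions are the zeros of a Hermite polynomial, which become locally equidistant in the bulk [19]. This is possible because translates of the Fermi interval tile the momentum axis. In the plane the function $W$ is never constant, and periodicity is lost.

For fermions in the lowest Landau level, $|\Psi|^2$ is the Boltzmann weight of a Coulomb gas. Its maxima are the setting of Abrikosov's triangular lattice [10]. Theorem 3 separates Pauli crystals from such lattices at all large $N$. Earlier comparisons with Coulomb crystals concerned small clusters [4].

Wan and Ortega-Cerdà recently proved that the disc admits no Riesz basis of exponentials [20]. In our language, no set is both sampling and interpolating for the Fermi disc itself. This does not directly give Theorem 3. Maximality provides these properties only for smaller and larger discs, with constants that may diverge as the radius tends to one.

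For experiments, (8) proves the fading expected in [5], in the integrated sense measured by $\mathcal V_\alpha$, and Theorem 4 fixes its optimal rate. For $N=1035$, no choice of pattern can redistribute as much as 9% of the cloud. A few sharp peaks may survive, but they carry a vanishing fraction of the atoms. At large $N$ and fine resolution, the Pauli crystal used as a pattern can outperform random patterns by at most a constant factor. Alignment to a random pattern is therefore a natural control measurement.

## Conclusions

The triangle and the centered pentagon are the exact and unique most probable configurations of three and six trapped fermions. For large closed shells the most probable configuration retains a hard core and follows the Thomas–Fermi density, but has no local period in any direction. The best contrast obtainable by aligning single shots decays as $\sqrt{\ln N/N}$.

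Some questions remain open. The shapes for $N=10$ and $15$ are still known only numerically. The constants in the Corollary come from a compactness argument and are not explicit. Our results also do not decide whether large Pauli crystals are quasiperiodic or amorphous.
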